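\documentclass[twoside,10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\setsep{;\allowbreak\ }
\newcommand\norm[1]{\mathopen\|#1\mathclose\|}
\newcommand\al{\alpha}
\newcommand\de{\delta}
\newcommand\ve{\varepsilon}
\newcommand\ga{\gamma}
\newcommand\ka{\kappa}
\newcommand\om{\omega}
\newcommand\sg{\sigma}
\newcommand\vf{\varphi}
\newcommand\Ga{\Gamma}
\newcommand\Om{\Omega}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\dens}{dens}
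\DeclareMathOperator{\rpc}{rpc}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Embedding lattices of non-trivial cotype into $c_0(\Ga)$]{An elementary approach to non-linear embeddings of Banach lattices into~$c_0(\Ga)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of P.~Hájek, M.~Johanis, and Th.~Schlumprecht that a subspace $X$ of $L_p(\mu)$, $1\le p<\infty$, has a bi-Lipschitz, uniform, or coarse embedding into some $c_0(\Ga)$ precisely when $\dens X<\om_\om$.
The proof covers subspaces of all Banach lattices of non-trivial cotype, and it also determines their point character.
\end{abstract}

\maketitle

By a theorem of Israel Aharoni \cite{A}, the space $c_0$ contains a bi-Lipschitz copy of each separable metric space.
The spaces $c_0(\Ga)$ are not universal in this way.
Answering a question from \cite{GLZ}, Petr Hájek, Michal Johanis, and Thomas Schlumprecht found the exact threshold for the classical spaces \cite[Corollary~26]{HJS}.
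Let $X$ be a subspace of $L_p(\mu)$, $1\le p<\infty$, or of a Banach lattice of non-trivial cotype which has an unconditional basis or a weak unit.
Then $X$ has a bi-Lipschitz embedding into some $c_0(\Ga)$ if $\dens X<\om_\om$, and otherwise it has neither a coarse nor a uniform one.

Their proof, the only one we know of, transfers the problem to $\ell_1(\om_n)$.
There it invokes a theorem of Christian Avart, Péter Komjáth, and Vojtěch Rödl \cite{AKR}, which in turn rests on the combinatorics of \cite{AKLR}.
For lattices the transfer uses the uniform homeomorphisms of spheres due to Edward Odell and Th.~Schlumprecht \cite{OS} and to Fouad Chaatit \cite{Ch}.
The proof also quotes the embedding criteria of Jan Pelant \cite{P} and Andrew Swift \cite{S}, and a partition lemma from \cite{PR}.

In this note the theorem is proved without assuming any of these results (Corollary~\ref{c:main}).
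There are two main simplifications.
The input from \cite{AKR} and \cite{AKLR} is replaced by one application of Fubini's theorem to a classical set mapping (Theorem~\ref{t:hilbert}).
The input from \cite{OS} and \cite{Ch}, with its renormings and entropy mappings, is replaced by minimising a convex function on a Hilbert space (Lemma~\ref{l:lattice}).
The remaining steps are short versions of known arguments, and we prove them in full.
Beyond basic facts we use only the textbook representation of a lattice as a function space, which is not needed for $L_p(\mu)$ or for an unconditional basis.

As by-products, the assumption of a basis or a weak unit disappears, and we obtain the point character of all these spaces (Corollary~\ref{c:rpc}), including the cases left undecided in \cite[Corollary~25]{HJS}.

We now fix the notation.
All spaces are real, $B(x,r)$ is a closed ball, $B_X$ is the closed unit ball of $X$, and $t^+=\max\{t,0\}$.
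If $X$ has non-trivial cotype, then there are $q\in[2,\infty)$ and $C>0$ such that
\begin{equation}\label{e:cotype}
\Bigl(\sum_{i=1}^n\norm{z_i}^q\Bigr)^{1/q}\le C\max_{\ve_i=\pm1}\Bigl\|\sum_{i=1}^n\ve_iz_i\Bigr\|\qquad\text{for all $n\in\N$ and $z_1,\dotsc,z_n\in X$.}
\end{equation}
Throughout, $\al$ is an ordinal and $\ka=\om_\al$.
The embedding theorem needs only $\al=0$, in which case ``fewer than $\ka$'' means ``finitely many''.

\begin{definition}
A \emph{colouring} of a set $M$ is any mapping $c$ defined on $M$, and its \emph{classes} are the sets $c^{-1}(a)$, $a\in c(M)$.
If $M$ is a metric space, we say that $c$ is
\begin{itemize}
\item \emph{$R$-bounded} if each class has diameter at most $R$, and \emph{bounded} if this holds for some $R>0$;
\item \emph{$\ka$-thin} (with constant $\de>0$) if $\card c(B(x,\de))<\ka$ for each $x\in M$.
\end{itemize}
\end{definition}

Note that if $c$ is $\ka$-thin and $\Phi$ is uniformly continuous, then $c\circ\Phi$ is $\ka$-thin.

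The first lemma is the criterion of J.~Pelant \cite{P} and A.~Swift \cite{S} in the language of colourings.
The use of geometric scales goes back to Patrice Assouad \cite{As}.

\begin{lemma}\label{l:criterion}
Let $X$ be a normed linear space.
\begin{enumerate}[(a)]
\item If $X$ has a bounded $\om$-thin colouring, then it has a bi-Lipschitz embedding into some $c_0(\Ga)$.
\item If $X$ has a coarse or uniform embedding into some $c_0(\Ga)$, then it has a bounded $\om$-thin colouring.
\end{enumerate}
\end{lemma}
\begin{proof}
(a)
After rescaling, the colouring $c$ is $1$-bounded and $\om$-thin with constant $\de\le\frac12$.
Let $\Lambda=c(X\setminus B_X)$ and for $a\in\Lambda$ put
\[
f_a(x)=\bigl(\de-\dist(x,c^{-1}(a)\setminus B_X)\bigr)^+.
\]
These functions are $1$-Lipschitz, bounded by $\de$, and zero on $\frac12B_X$, and only finitely many of them are non-zero at any given point.
Hence $T(x)=\bigl(2^kf_a(2^{-k}x)\bigr)_{(k,a)\in\Z\times\Lambda}$ defines a $1$-Lipschitz mapping into $c_0(\Z\times\Lambda)$.

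Let $x\ne y$ and $\norm x\ge\norm y$.
Choose $k\in\Z$ with $2<2^{-k}\norm{x-y}\le4$.
Then $2^{-k}x\notin B_X$, and for $a=c(2^{-k}x)$ we have $f_a(2^{-k}x)=\de$ and $f_a(2^{-k}y)=0$.
So $\norm{T(x)-T(y)}\ge2^k\de\ge\frac\de4\norm{x-y}$.

(b)
If $f$ is the embedding, then there are $\de,b,R>0$ such that
\[
\norm{x-y}\le\de\ \Rightarrow\ \norm{f(x)-f(y)}\le b,\qquad\norm{f(x)-f(y)}\le4b\ \Rightarrow\ \norm{x-y}\le R.
\]
(Choose them in the order $\de,b,R$ in the coarse case and in the order $R,b,\de$ in the uniform case.)
Let $c(x)$ be obtained by rounding each coordinate of $f(x)$ towards zero to an integer multiple of $2b$.
Then $c$ is $R$-bounded.
As $y$ runs through $B(x,\de)$, each coordinate of $c(y)$ takes finitely many values, and $c(y)$ vanishes off the finite set $\{\ga\setsep|f(x)(\ga)|\ge b\}$.
So $c$ is $\om$-thin.
\end{proof}

That it suffices to work on the unit ball was discovered in \cite[Theorem~13]{HJS}.
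We recast the doubling argument given there as a binary expansion, so that no gluing of coverings is needed.

\begin{lemma}\label{l:ball}
Let $X$ be a normed linear space and let $\ka$ be regular.
If $B_X$ has a $\frac12$-bounded $\ka$-thin colouring, then $X$ has a bounded $\ka$-thin colouring.
\end{lemma}
\begin{proof}
Let $c$ be the colouring and $\de$ its constant.
Naming each class by one of its points, we may assume that $c(x)\in B_X$ and $\norm{x-c(x)}\le\frac12$.
Put $\vf=0$ on $B_X$, and $\vf(x)=2^kc(2^{-k}x)$ on the shell $2^{k-1}<\norm x\le2^k$, $k\in\N$.
On this shell $\norm{x-\vf(x)}\le2^{k-1}$.
If $\diam A\le\de$, then $A$ meets only finitely many shells, and so $\card\vf(A)<\ka$.

Define $\sg_0(x)=0$ and $\sg_{j+1}(x)=\sg_j(x)+\vf(x-\sg_j(x))$.
If $\norm x\le2^k$, then $x-\sg_k(x)\in B_X$, so the sequence is constant from the index $k$ on.
Its final value $\sg(x)$ satisfies $\norm{x-\sg(x)}\le1$, so $\sg$ is a $2$-bounded colouring of $X$.
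Now let $\diam A\le\de$.
Since
\begin{equation}\label{e:digits}
\sg_{j+1}(A)\subset\bigcup_{a\in\sg_j(A)}\bigl(a+\vf(A-a)\bigr)
\end{equation}
and $\ka$ is regular, induction gives $\card\sg_j(A)<\ka$ for every $j$.
As $A$ is bounded, $\sg=\sg_j$ on $A$ for large $j$.
Thus $\sg$ is $\ka$-thin with constant $\frac\de2$.
\end{proof}

The bound on the density will enter through one half of Kazimierz Kuratowski's characterisation of the alephs \cite{K}.
For a tuple $t$ we write $t^i$ for the tuple obtained by deleting its $i$th entry $t_i$.

\begin{lemma}[\cite{K}]\label{l:kuratowski}
Let $m\in\N_0$ and $\card\Ga<\om_{\al+m}$.
There are sets $F(s)\subset\Ga$, $s\in\Ga^m$, each of cardinality less than $\ka$, such that every $t\in\Ga^{m+1}$ satisfies $t_i\in F(t^i)$ for some $i$.
\end{lemma}
\begin{proof}
For $m=0$ put $F(\emptyset)=\Ga$.
For $m\ge1$ we may assume that $\Ga\subset\om_{\al+m-1}$.
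For $\beta\in\Ga$ the inductive hypothesis, applied to $\Ga\cap[0,\beta]$, gives a mapping $F_\beta$ on $(m-1)$-tuples.
Let $s'$ denote $s$ with the first occurrence of its largest entry deleted, and put $F(s)=F_{\max s}(s')$.
Let $t\in\Ga^{m+1}$ and $\beta=\max t$.
Some entry of $t'$ belongs to the value of $F_\beta$ at the rest of $t'$.
If $i$ is the position of this entry in $t$, then $\max t^i=\beta$ and the rest of $t'$ is $(t^i)'$.
Hence $t_i\in F(t^i)$.
\end{proof}

Up to the Mazur mapping, the next statement is the upper estimate of \cite{AKR} for balls.
The proof is our first simplification.
(An unweighted count of the same kind as \eqref{e:fubini} appears in \cite[Section~3]{HS}, where it serves to prove non-embeddability.)

\begin{theorem}\label{t:hilbert}
Let $M$ be a bounded subset of a Hilbert space, with $\dens M<\om_{\al+\om}$.
Then $M$ has an $R$-bounded $\ka$-thin colouring for every $R>0$.
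\end{theorem}
\begin{proof}
Passing to the closed linear span and rescaling, we may assume that $M=B_{\ell_2(\Ga)}$, where $\card\Ga<\om_{\al+m}$ and $m\in\N$.
Take $F$ from Lemma~\ref{l:kuratowski}.
For $x\in M$ let $\nu_x$ be the measure on $\Ga$ with point masses $x(\ga)^2$, let $\nu_x^m$ be its $m$-fold product, and put
\[
w_x(\ga)=\nu_x^m\bigl(\{s\in\Ga^m\setsep\ga\in F(s)\}\bigr),\qquad\ga\in\Ga.
\]
We have $\nu_x(\Ga)\le1$ and $\sum_\ga|x(\ga)^2-y(\ga)^2|\le2\norm{x-y}$.
Changing one factor of the product at a time, we get
\begin{equation}\label{e:w}
|w_x(\ga)-w_y(\ga)|\le2m\norm{x-y}.
\end{equation}

Put $\ve=\frac R4$, fix $\eta>0$ with $(m+1)\eta<\ve^{2m+2}$, and let $L_x=\{\ga\setsep w_x(\ga)\le\eta\}$.
The set $L_x^{m+1}$ is covered by the $m+1$ sets $\{t\setsep t_i\in L_x\cap F(t^i)\}$.
So by Fubini's theorem
\begin{equation}\label{e:fubini}
\nu_x(L_x)^{m+1}\le(m+1)\sum_{\ga\in L_x}x(\ga)^2w_x(\ga)\le(m+1)\eta<\ve^{2m+2}.
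\end{equation}
Thus $\norm{x\chi_{L_x}}<\ve$, and there is a finite set $I_x\subset\Ga\setminus L_x$ with $\norm{x-x\chi_{I_x}}<\ve$.
For each finite $I\subset\Ga$ fix a finite $\ve$-net $N_I$ of $B_{\ell_2(I)}$.
Choose $c(x)\in N_{I_x}$ with $\norm{x-c(x)}\le2\ve$.
Then $c$ is $R$-bounded.

Let $\de=\frac\eta{4m}$ and $z\in M$.
Pick a finitely supported $y\in M$ with $\norm{y-z}\le\de$.
The function $w_y$ vanishes off $D=\bigcup\{F(s)\setsep s\in(\supp y)^m\}$, and $\card D<\ka$.
If $x\in M$ and $\norm{x-z}\le\de$, then $w_x\le\eta$ off $D$ by \eqref{e:w}, and so $I_x\subset D$.
Hence $c(x)$ lies in $\bigcup\{N_I\setsep\text{$I\subset D$ finite}\}$, a set of cardinality less than~$\ka$.
\end{proof}

We turn to lattices.
A Banach lattice $E$ of non-trivial cotype does not contain $c_0$, so it is order continuous.
It is therefore an unconditional sum of disjoint ideals with weak units \cite[Proposition~1.a.9]{LT}.
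Each of these is order isometric to an ideal of functions on a probability space, with all continuous functionals given by integration \cite[Theorem~1.b.14]{LT}.
Let $(\Om,\mu)$ be the disjoint union of these probability spaces.
Then $E$ is a lattice of measurable functions on $\Om$, stable under multiplication by characteristic functions, and
\begin{equation}\label{e:norm}
\norm x=\sup_{g\in G}\int_\Om|x|g\,d\mu,\qquad x\in E,
\end{equation}
for a set $G$ of non-negative measurable functions.

The next lemma is all that we need in place of \cite{OS} and \cite{Ch}.
Its tools are familiar: square roots of densities as in the Mazur mapping, the region under a graph, an exhaustion argument as for control measures, and Tikhonov regularisation.

\begin{lemma}\label{l:lattice}
Let $E$ be a Banach lattice of non-trivial cotype.
There is a uniformly continuous mapping $\Phi$ from $B_E$ onto a bounded subset of a Hilbert space such that $\norm{\Phi(x)-\Phi(y)}\le\frac14$ implies $\norm{x-y}\le\frac12$.
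\end{lemma}
\begin{proof}
Let $H=L_2(\Om\times\R)$, the product measure being formed on each of the probability spaces separately.
For $x\in B_E$ and $g\in G$ put
\[
S_x=\{(\xi,t)\in\Om\times\R\setsep\text{$t$ lies between $0$ and $x(\xi)$}\},\qquad u_{x,g}(\xi,t)=\chi_{S_x}(\xi,t)\sqrt{g(\xi)}.
\]
Then $u_{x,g}\in B_H$ and
\begin{equation}\label{e:graph}
\norm{u_{x,g}-u_{y,g}}^2=\int_{S_x\triangle S_y}g=\int_\Om|x-y|g\,d\mu.
\end{equation}
We look for a short vector that almost dominates all $u_{x,g}$, $g\in G$.
To this end let
\[
\psi_x(h)=\sup_{g\in G}\norm{(u_{x,g}-h)^+},\qquad h\in H.
\]
The function $\psi_x$ is convex and $1$-Lipschitz, and $|\psi_x-\psi_y|\le\norm{x-y}^{1/2}$ by \eqref{e:norm} and \eqref{e:graph}.

We claim that there is $N\ge1$, independent of $x$, such that $\psi_x(h)\le\frac18$ for some $h$ with $\norm h^2\le N$.
Start with $h_0=0$.
As long as $\psi_x(h_{k-1})>\frac18$, choose $g_k\in G$ with $\norm{(u_{x,g_k}-h_{k-1})^+}>\frac18$ and put $h_k=\max\{h_{k-1},u_{x,g_k}\}$.
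Both $h_{k-1}$ and $h_k-h_{k-1}$ are non-negative, so $\norm{h_k}^2\ge\norm{h_{k-1}}^2+\frac1{64}$.
Partition $\Om$ into measurable sets $A_1,\dotsc,A_k$ such that $g_i=\max_{j\le k}g_j$ on $A_i$.
Since $\norm{\sum_i\pm x\chi_{A_i}}=\norm x\le1$, Hölder's inequality and \eqref{e:cotype} give
\[
\frac k{64}\le\norm{h_k}^2=\sum_{i=1}^k\int_{A_i}|x|g_i\,d\mu\le\sum_{i=1}^k\norm{x\chi_{A_i}}\le Ck^{1-1/q}.
\]
So the process stops at some $k\le(64C)^q$, and the same estimate bounds $\norm{h_k}^2$.
This proves the claim.

The function $J_x(h)=\psi_x(h)+\frac1{8N}\norm h^2$ is continuous, convex, and coercive, so it attains its minimum at some $\Phi(x)\in H$.
By the claim the minimum is at most $\frac14$.
Hence $\psi_x(\Phi(x))\le\frac14$ and $\norm{\Phi(x)}^2\le2N$.
Comparing $\Phi(x)$ with $\frac12(h+\Phi(x))$ and using the parallelogram law, we obtain
\begin{equation}\label{e:min}
\norm{h-\Phi(x)}^2\le16N\bigl(J_x(h)-J_x(\Phi(x))\bigr),\qquad h\in H.
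\end{equation}
As $|J_x-J_y|\le\norm{x-y}^{1/2}$ and $\Phi(y)$ minimises $J_y$, the choice $h=\Phi(y)$ gives $\norm{\Phi(y)-\Phi(x)}^2\le32N\norm{x-y}^{1/2}$.
So $\Phi$ is uniformly continuous.
Further, $J_x(h\chi_{S_x})\le J_x(h)$ for every $h$, so \eqref{e:min} shows that $\Phi(x)$ vanishes off~$S_x$.

Finally, let $\norm{\Phi(x)-\Phi(y)}\le\frac14$.
Then $\psi_x(\Phi(y))\le\frac12$.
For each $g\in G$ we have $(u_{x,g}-\Phi(y))^+=\sqrt g$ on $S_x\setminus S_y$, whence $\int_{S_x\setminus S_y}g\le\frac14$.
The same holds with $x$ and $y$ interchanged, so $\norm{x-y}\le\frac12$ by \eqref{e:graph} and \eqref{e:norm}.
\end{proof}

\begin{corollary}\label{c:ball}
Let $X$ be a subspace of a Banach lattice of non-trivial cotype, with $\dens X<\om_{\al+\om}$.
Then $B_X$ has a $\frac12$-bounded $\ka$-thin colouring.
\end{corollary}
\begin{proof}
Take $\Phi$ from Lemma~\ref{l:lattice}.
The set $\Phi(B_X)$ is bounded and, by continuity, its density is at most $\dens X$.
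By Theorem~\ref{t:hilbert} it has a $\frac14$-bounded $\ka$-thin colouring $c$.
The colouring $c\circ\Phi$ of $B_X$ is as required.
\end{proof}

For the negative half we follow the plan of \cite{HS} and \cite[Theorem~19]{HJS}.
We use a weak form of the partition lemma of J.~Pelant and V.~Rödl \cite{PR}, stated for products as in \cite{HS}.
A \emph{line} in a product is a set obtained by fixing all coordinates but one.

\begin{lemma}\label{l:lines}
Let $\card A_i=\om_{\al+i}$ for $i=1,\dotsc,n$.
If a colouring of $A_1\times\dotsb\times A_n$ uses at most $\ka$ colours on each line, then there are two points of the same colour that differ in every coordinate.
\end{lemma}
\begin{proof}
For $n=1$ this is the pigeonhole principle.
Let $n>1$ and $P=A_1\times\dotsb\times A_{n-1}$.
Each line $\{s\}\times A_n$ has at most $\ka$ points whose colour is not repeated on that line.
Since $\ka\cdot\card P<\card A_n$, there is $a\in A_n$ such that for every $s\in P$ the colour of $(s,a)$ is repeated on $\{s\}\times A_n$.
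By induction there are $s,t\in P$, differing in every coordinate, such that $(s,a)$ and $(t,a)$ have the same colour.
This is also the colour of $(t,b)$ for some $b\ne a$.
\end{proof}

\begin{theorem}[\cite{HJS}]\label{t:cotype}
A normed linear space $X$ of non-trivial cotype with $\dens X\ge\om_{\al+\om}$ has no bounded $\ka$-thin colouring.
\end{theorem}
\begin{proof}
Otherwise, after rescaling, $X$ has an $R$-bounded colouring $c$ that is $\ka$-thin with constant~$1$.
Let $D$ be a maximal $\frac12$-separated subset of $B_X$.
Iterating the inclusion $B_X\subset D+\frac12B_X$ shows that $D$ spans a dense subspace, so $\card D\ge\om_{\al+\om}$.

Given $n\in\N$, choose $A_i\subset D$ with $\card A_i=\om_{\al+i}$.
Colour $(x_1,\dotsc,x_n)\in A_1\times\dotsb\times A_n$ by the finite list $\bigl(c(\sum_i\ve_ix_i)\bigr)_{\ve\in\{-1,1\}^n}$.
Along a line each of these sums stays in a ball of radius~$1$, so each line receives fewer than $\ka$ colours.
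Lemma~\ref{l:lines} yields $x_i\ne y_i$ in $D$ such that $\norm{\sum_i\ve_i(x_i-y_i)}\le R$ for all choices of signs.
By \eqref{e:cotype} we get $\frac12n^{1/q}\le CR$, which is false for large~$n$.
\end{proof}

The embedding theorem now follows.
It contains \cite[Corollary~26]{HJS}, since $L_p(\mu)$, $1\le p<\infty$, is a Banach lattice of cotype $\max\{p,2\}$.

\begin{corollary}\label{c:main}
Let $X$ be a subspace of a Banach lattice of non-trivial cotype.
The following are equivalent:
\begin{enumerate}[(i)]
\item $\dens X<\om_\om$.
\item $X$ has a bi-Lipschitz embedding into some $c_0(\Ga)$.
\item $X$ has a coarse or a uniform embedding into some $c_0(\Ga)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Take $\al=0$.
For (i)$\Rightarrow$(ii) apply Corollary~\ref{c:ball}, Lemma~\ref{l:ball}, and Lemma~\ref{l:criterion}(a).
The implication (ii)$\Rightarrow$(iii) is obvious.
For (iii)$\Rightarrow$(i) apply Lemma~\ref{l:criterion}(b) and Theorem~\ref{t:cotype}.
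\end{proof}

With little extra work we obtain the reduced point character $\rpc$ studied in \cite{HJS}.
For a metric space $M$, the inequality $\rpc M\le\ka$ means that for every $R>0$ there are $\de>0$ and a covering of $M$ by sets of diameter at most $R$, such that each ball of radius $\de$ lies in some member and each point lies in fewer than $\ka$ members.

\begin{fact}\label{f:rpc}
$\rpc M\le\ka$ if and only if $M$ has an $R$-bounded $\ka$-thin colouring for every $R>0$.
\end{fact}
\begin{proof}
Given a covering, colour $x$ by a member containing $B(x,\de)$.
Every colour used on $B(z,\de)$ is then a member containing $z$.
Conversely, given an $R$-bounded $\ka$-thin colouring $c$ with constant $\de\le R$, cover $M$ by the sets $U_a=\bigcup_{c(x)=a}B(x,\de)$.
Then $\diam U_a\le3R$, and $z\in U_a$ only if $a\in c(B(z,\de))$.
\end{proof}

The passage from the ball to the space in \cite{HJS} requires a regular cardinal.
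We remove this restriction by a minimal choice, akin to the trick of Mary Ellen Rudin used in \cite[Lemma~12]{HJS}.

\begin{lemma}\label{l:singular}
Lemma~\ref{l:ball} holds also for singular $\ka$.
\end{lemma}
\begin{proof}
Keep the notation from its proof and put $r=\frac\de2$.
Let $\lambda(x)$ be the largest of the cardinals $\om$ and $\card\vf\bigl(B(x-\sg_j(x),r)\bigr)$, $j\in\N_0$.
Only finitely many balls occur here, so $\lambda(x)<\ka$.
For $z\in X$ let $A_z=\{y\in B(z,\frac r2)\setsep\lambda(y)\le\lambda(z)\}$.
If $y\in A_z$ and $a=\sg_j(y)$, then $A_z-a\subset B(y-\sg_j(y),r)$, and so $\card\vf(A_z-a)\le\lambda(z)$.
Induction using \eqref{e:digits} now gives $\card\sg(A_z)\le\lambda(z)$.

For $x\in X$ choose $x'\in B(x,\frac r4)$ with the least possible $\lambda(x')$, and colour $x$ by $\sg(x')$.
This colouring is bounded, as $\norm{x-\sg(x')}\le1+\frac r4$.
If $x\in B(z,\frac r4)$, then $z$ was a candidate for $x'$, and hence $x'\in A_z$.
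So $B(z,\frac r4)$ receives at most $\lambda(z)<\ka$ colours.
\end{proof}

\begin{corollary}\label{c:rpc}
Let $X$ be an infinite-dimensional subspace of a Banach lattice of non-trivial cotype.
Write $\dens X=\om_{\al+n}$, where $n\in\N_0$ and $\al$ is zero or a limit ordinal.
Then $\rpc X=\rpc B_X=\om_\al$.
\end{corollary}
\begin{proof}
By Corollary~\ref{c:ball} and Lemmas~\ref{l:ball} and~\ref{l:singular}, $X$ has a bounded $\om_\al$-thin colouring.
Rescaling it and using Fact~\ref{f:rpc} we get $\rpc B_X\le\rpc X\le\om_\al$.
The ball $B_X$ contains affine cubes of every dimension, so $\rpc B_X$ is infinite by Lebesgue's covering theorem (each sufficiently fine open covering of a $d$-dimensional cube has $d+1$ members with a common point).
Suppose that $\rpc B_X=\om_\beta$ with $\beta<\al$.
By Fact~\ref{f:rpc} and the same two lemmas, $X$ has a bounded $\om_\beta$-thin colouring.
Since $\beta+\om\le\al$, this contradicts Theorem~\ref{t:cotype} applied to~$\beta$.
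\end{proof}

For $L_p(\mu)$ with $p>2$, $n>0$, and $\om_\al$ singular, \cite[Corollary~25]{HJS} gives only $\om_\al\le\rpc X\le\om_{\al+1}$.

We end with the limits of the method.
Cotype cannot be dropped from either half of Corollary~\ref{c:main}: the lattice $c_0(\om_\om)$ embeds trivially, while $C([0,\om_1])$ has no uniform embedding into any $c_0(\Ga)$ \cite{PHK}.
The lattice structure was used only to obtain Lemma~\ref{l:lattice}, but we have no substitute for it.
So the following question is not settled here.

\begin{problem}[\cite{HJS}]
Is every super-reflexive space of density less than $\om_\om$ uniformly homeomorphic to a subset of some $c_0(\Ga)$?
\end{problem}

\end{document}
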